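\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\title{Canonical lifts of abelian varieties over finite fields}
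\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify abelian varieties with canonical lifts by lattices over explicit orders, for all Newton polygons and in all characteristics. The classification accounts for every canonical lift if the base field is $\F_p$, or if the reflex field has ramification index less than $p$, and this bound is sharp. As an application, we list the isogeny classes in which every member has a canonical lift.
\end{abstract}

\section{Introduction}
Deligne \cite{Deligne} classified ordinary abelian varieties over a finite field by the integral homology of their canonical lifts. Oswal and Shankar \cite[Theorem 1.1]{OS} did the same for geometrically simple almost ordinary abelian varieties in odd characteristic. In their setting two CM types are available. Each identifies a full subcategory of the isogeny class with the lattices over a certain order, and the two subcategories together cover the class. In this paper we remove the hypotheses on the Newton polygon, on simplicity and on the characteristic, and we determine when the resulting subcategories cover the class.

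Let $q=p^a$, $k=\overline{\F}_q$ and $W=W(k)$, with Frobenius $\sigma$. For a $\Z_p$-module $X$ we write $\breve X=X\otimes_{\Z_p}W$. Let $C$ be a completed algebraic closure of $W[1/p]$, and fix an isomorphism $C\cong\C$. A \emph{canonical lift} of $A/\F_q$ is an abelian scheme $\tilde A$ over $\Ok_C$, with special fibre $A_k$, to which every $\F_q$-endomorphism of $A$ lifts. Thus we allow any ramification and any extension of the residue field. We write $M(A)$ for the covariant Dieudonn\'e module of $A_k$, and $V$ for its $\sigma^{-1}$-linear operator, whose cokernel is $\Lie A_k$.

Let $\cC_h$ be the category of abelian varieties over $\F_q$ in the isogeny class with Frobenius polynomial $h$, of degree $2g$. Let $K=\Q[\pi]$ be the algebra generated by Frobenius, and let $\Ok$ be the maximal order of $K\otimes\Q_p$. We say that $h$ is \emph{of commutative type} if the simple factors of the class have commutative endomorphism algebras; repeated factors are allowed. Canonical lifts exist only in this case, and each has a CM type $\Phi\subset\Hom(K,C)$ (Lemma \ref{type}).

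Given a CM type $\Phi$, let $L\subset C$ be the extension of $W[1/p]$ generated by its reflex field. Let $e=e(\Phi)$ be the degree of this extension, and choose a uniformizer $\varpi$ of $L$. The reflex norm of $u-\varpi$ is the polynomial $P\in\breve\Ok[u]$ determined by
\begin{equation}\label{defP}
\phi(P)=\prod_{\gamma\,:\,\phi\in\gamma\Phi}(u-\gamma\varpi)\qquad\text{for all }\phi\in\Hom(K,C),
\end{equation}
where $\gamma$ runs over the embeddings of $L$ in $C$ over $W[1/p]$. Put
\[
b=P(0),\qquad \epsilon=\pi^{-1}\,b\,\sigma^{-1}(b)\cdots\sigma^{1-a}(b).
\]
We call $\Phi$ \emph{admissible} if $\epsilon\in\breve\Ok^\times$. In that case we define an order $R_{h,\Phi}\subset K$ as follows. Away from $p$ it equals $\Z[\pi,q/\pi]$. At $p$ it is the smallest $\Z_p$-algebra $S\subset\Ok$ such that $\breve S$ contains $\epsilon$ and the coefficients of $P$. Let $\cL_{h,\Phi}$ be the category of $R_{h,\Phi}$-modules which are free of rank $2g$ over $\Z$ and on which $\pi$ has characteristic polynomial $h$.

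Our main result is the following.

\begin{theorem}\label{class}
Let $h$ be of commutative type and let $\Phi$ be a CM type of $K$. Let $\cC_{h,\Phi}\subset\cC_h$ be the full subcategory of those $A$ for which the coefficients of $P$ preserve $M(A)$ and $VM(A)=bM(A)$.
\begin{enumerate}[(1)]
\item The category $\cC_{h,\Phi}$ is non-empty if and only if $\Phi$ is admissible. In that case each of its objects has a unique canonical lift $\tilde A$ of type $\Phi$, all morphisms lift, and $A\mapsto H_1(\tilde A(\C),\Z)$ is an equivalence of categories $\cC_{h,\Phi}\to\cL_{h,\Phi}$.
\item Conversely, let $A\in\cC_h$ have a canonical lift $\tilde A$ of type $\Phi$. If $q=p$ or $e(\Phi)<p$, then $A\in\cC_{h,\Phi}$. In general, $A\in\cC_{h,\Phi}$ if and only if $M(A)\cong H_1(\tilde A(\C),\Z)\otimes W$ as $W[\pi]$-modules.
\item For every $p$ there are a geometrically simple isogeny class and a CM type with $e(\Phi)=p$ such that the lattices in $K$ which arise from canonical lifts of type $\Phi$ are not closed under intersection. In particular, they are not the lattices over any order.
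\end{enumerate}
\end{theorem}

By (2), the categories do not depend on $\varpi$. The type of a canonical lift is prescribed on the embeddings of slopes $0$ and $1$, so $e(\Phi)\le 2^{g-r}$ if the $p$-rank is $r$. The theorem therefore classifies all canonical lifts when $p>2^{g-r}$, when $p$ is unramified in $K$, and when $q=p$. For $r=g-1$ it recovers the theorem of Oswal and Shankar (see \S\ref{suff}).

The results of \cite{OS} were extended to squarefree almost ordinary classes by Bergstr\"om, Karemaker and Marseglia \cite{BKM1}. For other Newton polygons, they deduce sufficient conditions for the existence of canonical lifts from the work of Chai, Conrad and Oort \cite{CCO}. Bhatnagar and Fu \cite{BF} treat real multiplication by a field in which the odd prime $p$ splits completely. The equivalences of \cite{CS1,CS2,BKM2,Ryb} describe whole isogeny classes with arbitrary Newton polygon, but they are not obtained from lifts and do not decide which varieties lift.

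For maximal orders, the description of CM $p$-divisible groups by the polynomial $P$ is known; see Jing \cite{Jing} and Mocz \cite[\S6]{Mocz}. What we add is the order generated by its coefficients, and the proof that this order detects whether reduction creates new endomorphisms. One step of that proof uses the invariance of a special fibre under inertia, an idea also used in \cite{KLSS}.

\subsection*{Application to lifting entire isogeny classes}
Oort \cite{Oort} showed that there are abelian varieties over $k$ of $p$-rank at most $g-2$ which have no CM lift. Over a fixed finite field, one can ask which isogeny classes behave as in \cite{Deligne} and \cite{OS}. We answer this with no hypothesis on ramification. Let $h_{ll}\in\Z_p[x]$ be the monic factor of $h$ corresponding to the slopes other than $0$ and $1$.

\begin{theorem}\label{cover}
Let $h$ be of commutative type. The following are equivalent.
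\begin{enumerate}[(1)]
\item Every object of $\cC_h$ has a canonical lift.
\item Every object of $\cC_h$ lies in some $\cC_{h,\Phi}$.
\item One of the following holds:
\begin{enumerate}[(a)]
\item the $p$-rank is at least $g-1$;
\item $q=p$ and $h_{ll}$ is a power of a quadratic polynomial;
\item $q=4$ and $h_{ll}=x^4+4\alpha x^3+16\eta x^2+16\alpha x+16$ with $\alpha\in\Z_2^\times$ and $\eta\in\Z_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (c) does occur, for instance for the threefolds of $2$-rank one over $\F_4$ with $h=x^6+x^5+16x+64$.

\subsection*{Plan of the paper}
Section 2 contains the local theory. Theorem \ref{class} is proved in Section 3, and Section 4 adds duals and polarizations to the classification. Theorem \ref{cover} is proved in Section 5.

\section{The canonical lift}
In this section $\cK$ is any finite \'etale $\Q_p$-algebra, with maximal order $\Ok$, and $\Phi$ is any subset of $\Hom(\cK,C)$. We define $L,e,\varpi,P,b$ as above; thus $L$ is the fixed field of the stabilizer of $\Phi$ in the absolute Galois group of $W[1/p]$. Let $E\in W[u]$ be the Eisenstein polynomial of $\varpi$. Then $Q=E/P$ is the polynomial attached to the complement of $\Phi$. Unmarked tensor products of $\Z_p$-modules are over $\Z_p$, and $p$ has valuation $1$.

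Let $\fr$ be the radical of $\Ok$ and let $I$ be the set of ring homomorphisms $\Ok\to k$, on which $\sigma$ acts by composition. The ring $\breve\Ok$ is a product of discrete valuation rings indexed by $I$. On the $i$-th factor $P$ is monic, of degree $m_i$ say, and $b$ has valuation $m_i/e$. By \eqref{defP}, $m_i/e$ is the proportion of the embeddings reducing to $i$ that lie in $\Phi$.

\subsection{Special fibres of CM $p$-divisible groups}
Put $\bA=W(\Ok_C^\flat)$ and $\bB=W(C^\flat)$. Choose a compatible system $\varpi^\flat$ of $p$-power roots of $\varpi$, and embed $W[u]$ in $\bA$ by $u\mapsto[\varpi^\flat]$. We also write $u$ for $\varpi^\flat$. Then $E$ generates the kernel of $\bA\to\Ok_C$, and $C^\flat$ is a completed algebraic closure of $k((u))$. The absolute Galois group $\Gamma$ of $k((u))$ acts on $\bA$ and $\bB$. It commutes with $\sigma$, fixes $W[u]$, and leaves the reduction map $\bA\to W$ invariant.

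We use the following results of Fargues and Scholze--Weinstein. Our $V$ is the inverse of the operator $\varphi_M$ of \cite{SW2}.

\begin{theorem}[{\cite[Theorem B]{SW1}, \cite[\S14.4 and Theorem 17.5.2]{SW2}}]\label{SW}
The category of $p$-divisible groups $G$ over $\Ok_C$ is equivalent to each of the following.
\begin{enumerate}[(1)]
\item Finite free $\Z_p$-modules $T$ with a $C$-subspace of $T\otimes C(-1)$. Here $T=T_pG$ and the subspace is $\Lie G[1/p]$.
\item Finite free $\bA$-modules $\M$ with an injective $\sigma^{-1}$-linear operator $V$ such that $E\M\subset V\M$.
\end{enumerate}
Functorially in $G$, we have $T_pG=(\M\otimes_\bA\bB)^{V=1}$, $T_pG\otimes\bB=\M\otimes_\bA\bB$ and $\Lie G[1/p]=(\M/V\M)[1/p]$, and $\M\otimes_\bA W$ is the covariant Dieudonn\'e module of $G_k$.
\end{theorem}

\begin{definition}
The reflex ring $R_\Phi$ is the smallest $\Z_p$-subalgebra of $\Ok$ such that $P\in\breve R_\Phi[u]$.
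\end{definition}

To compute it, expand the coefficients of $P$ in a basis of a large enough finitely generated saturated $\Z_p$-submodule of $W$. The coordinates lie in $\Ok$ and generate $R_\Phi$.

Each $i\in I$ extends to a homomorphism $i:\Ok\otimes\bB\to C^\flat$, and $i(P)=u^{m_i}$.

\begin{lemma}\label{period}
\begin{enumerate}[(1)]
\item If a $\Z_p$-subalgebra $S\subset\Ok$ contains $R_\Phi$, then $m_i$ depends only on $i|_S$, and $Q\in\breve S[u]$.
\item There is an element $t\in(R_\Phi\otimes\bB)^\times$ with $t=P\sigma^{-1}(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i|_S=j|_S$ then $i(P)=j(P)$, so $m_i=m_j$. Hence $P$ is monic over each local factor of $\breve S$, and division of $E$ by $P$ gives (1).

No $i(P)$ vanishes, so $P$ is a unit of $R_\Phi\otimes\bB$. As $C^\flat$ is algebraically closed, the fixed points $\Lambda$ of $P\sigma^{-1}$ on this ring satisfy $\Lambda\otimes\bB=R_\Phi\otimes\bB$. By faithful flatness, $\Lambda$ is an invertible module over the semilocal ring $R_\Phi$. Take $t$ to be a generator.
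\end{proof}

Fix such a $t$, and let $w_i$ be the $u$-adic valuation of $i(t)$. We have $i(t)=u^{m_i}\,(\sigma i)(t)^{1/p}$. If $\sigma^fi=i$, it follows that $i(t)^{p^f-1}$ is an integral power of $u$. Thus $i(t)$ is separable over $k((u))$, and
\begin{equation}\label{w}
w_i=m_i+\frac{w_{\sigma i}}{p}=\sum_{n\ge0}p^{-n}m_{\sigma^ni}\ \in\ p\Z_{(p)}.
\end{equation}

Let $U$ be a faithful finitely generated $\cK$-module and let $T\subset U$ be a $\Z_p$-lattice. We denote by $G_T$ the $p$-divisible group with Tate module $T$ whose subspace of $T\otimes C(-1)$ is the sum of the $\phi$-eigenspaces for $\phi\in\Phi$.

\begin{lemma}\label{formula}
Functorially for $\cK$-linear maps, the $\bA$-module of $G_T$ is
\[
\M_T=(U\otimes\bA)\cap t\,(T\otimes\bB),\qquad V=P\sigma^{-1}.
\]
The Dieudonn\'e module $M_T$ of the special fibre is the image of $\M_T$ in $\breve U$, with $V=b\sigma^{-1}$. If $R_\Phi$ preserves $T$, then $\M_T=T\otimes\bA$ and $M_T=\breve T$.
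\end{lemma}
\begin{proof}
As $P$ divides $E$, the pair $(\Ok\otimes\bA,P\sigma^{-1})$ defines a $p$-divisible group with an action of $\Ok$. Its Tate module is $\Ok t$. Its rational Lie algebra is $(\cK\otimes C)/P(\varpi)$, which has type $\Phi$ by \eqref{defP}. So this group is $G_\Ok$. Tensoring over $\Ok$ proves the formula for $\Ok$-stable lattices. An arbitrary $G_T$ is isogenous to $G_{\Ok T}$, so its module $\M$ satisfies $\M[1/p]=U\otimes\bA$ and $\M\otimes_\bA\bB=t(T\otimes\bB)$. Since $\M$ is free and $\bA=\bA[1/p]\cap\bB$, it is the intersection of these two modules. The last assertion holds because $t\in(R_\Phi\otimes\bB)^\times$.
\end{proof}

\subsection{Endomorphism rings}
Write $[T:T]\subset\Ok$ for the multiplier ring of $T$, and $[M:M]\subset\breve\Ok$ for that of a $W$-lattice $M\subset\breve U$. By functoriality $[T:T]\subset[M_T:M_T]$. We call $T$ \emph{canonical} if $[M_T:M_T]\cap\Ok=[T:T]$. By Lemma \ref{formula}, lattices stable under $R_\Phi$ are canonical. The following converse is the key step of the paper.

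\begin{proposition}\label{key}
Let $S=[T:T]$.
\begin{enumerate}[(1)]
\item If $[M_T:M_T]=\breve S$, then $R_\Phi\subset S$. In particular this holds if $T$ is canonical and $[M_T:M_T]$ is $\sigma$-stable.
\item Suppose that $T$ is canonical. Then $w_i-w_j\in p\Z$ whenever $i|_S=j|_S$. If moreover $m_i<p$ for all $i$, then $R_\Phi\subset S$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first describes how the inclusion $R_\Phi\subset S$ can fail.

\begin{lemma}\label{obstruction}
Let $S\subset\Ok$ be an order which does not contain $R_\Phi$. Then one of the following holds.
\begin{enumerate}[(i)]
\item There are $i,j\in I$ with $i|_S=j|_S$ and $w_i\ne w_j$.
\item There are an order $S'$ containing $S$ and $R_\Phi$, and a homomorphism $D$ from $(S'\otimes\bB)^\times$ to the additive group $C^\flat$, with these properties. It commutes with $\sigma$ and $\Gamma$, vanishes on $(S\otimes\bB)^\times$, and maps $(S'\otimes\bA)^\times$ into $\Ok_C^\flat$. Moreover $D(P)$ is a non-zero element of $u^{-1}k[u^{-1}]$, with a pole of order at most $\max_i m_i$.
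\end{enumerate}
\end{lemma}
\begin{proof}
Put $S_n=S+\fr^n$, and suppose that (i) fails. By \eqref{w}, $i|_S=j|_S$ then implies $m_i=m_j$. The ring $\breve S_1$ consists of the $x\in\breve\Ok$ with $i(x)=j(x)$ for all such pairs, so $R_\Phi\subset S_1$. As $S_n=S$ for large $n$, there is an $n\ge1$ such that $R_\Phi$ lies in $S'=S_n$ but not in $S_{n+1}$.

The quotient $Z=S_n/S_{n+1}$ is a module over $S/(S\cap\fr)=S_1/\fr$. Let $\delta:S_n\to Z$ be the projection, and let $x_0$ denote the image of $x\in S_n$ in $S_1/\fr$. Since $\fr^{2n}\subset\fr^{n+1}$, we have $\delta(xy)=x_0\delta(y)+y_0\delta(x)$. After extending scalars, $D_0(x)=x_0^{-1}\delta(x)$ is therefore a homomorphism
\[
D_0:(S'\otimes\bB)^\times\longrightarrow Z\otimes_{\F_p}C^\flat.
\]
It commutes with $\sigma$ and $\Gamma$, vanishes on $(S\otimes\bB)^\times$, and is integral on $(S'\otimes\bA)^\times$.

The rings $\breve S$ and $\breve S'$ have the same idempotents. Over a local factor of $\breve S'$ write $P=u^m+\sum_{l<m}c_lu^l$. The corresponding component of $D_0(P)$ is $\sum_{l<m}\delta(c_l)u^{l-m}$. By the choice of $n$, some $\delta(c_l)$ is non-zero on some factor. We obtain $D$ by composing $D_0$ with a suitable linear form $Z\to\F_p$.
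\end{proof}

\begin{lemma}\label{orbit}
Let $S=[T:T]$. If $[M_T:M_T]=\breve S$, then $t=xs$ with $x\in(\Ok\otimes\bA)^\times$ and $s\in(S\otimes\bB)^\times$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Ok T$, of rank $n$ over $\Z_p$, and choose $l\ge1$ with $p^{l-1}\Lambda\subset T$. Then $p^{l-1}\Lambda\otimes\bA\subset\M_T\subset\Lambda\otimes\bA$. Fix a basis of $\Lambda$. Let $\rho$ and $\rho_1$ be matrices whose columns are bases of $\M_T$ and of $T$. The reduction $\rho_0$ of $\rho$ along $\bA\to W$ gives a basis of $M_T$. We have
\begin{equation}\label{generic}
\rho\in t\rho_1\GL_n(\bB).
\end{equation}
As $\det\rho$ is invertible in $\bA[1/p]$, it equals $p^m$ times a unit of $\bA$ for some $m$. Hence $\det\rho_0$ and $\det\rho_1$ both have valuation $m$.

Consider the algebraic group $H=(\Ok\otimes W_l)^\times\times\GL_n(W_l)$ over $k$, where $W_l$ is the ring scheme of Witt vectors of length $l$. It acts on the affine space of $n\times n$ matrices over $W_l$ by $(x,y)\mu=x\mu y^{-1}$. Let $\Omega$ be the orbit of $\rho_1$. The matrix $\rho$ defines an $\Ok_C^\flat$-point of this space, whose generic point lies in $\Omega$ by \eqref{generic}. Therefore $\rho_0$ lies in the closure of $\Omega$.

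We claim that the stabilizers of $\rho_0$ and $\rho_1$ have the same dimension. Both lattices contain $p^{l-1}\breve\Lambda$. So the projections of the stabilizers to the first factor of $H$ are the reductions modulo $p^l$ of the unit groups of the two multiplier rings. These agree by hypothesis. The kernel of the projection for $\rho_j$ is $\{y:\rho_j(y-1)\equiv0\bmod p^l\}$, which has dimension $nm$ by the theory of elementary divisors. This proves the claim.

Orbits in the boundary of $\Omega$ have smaller dimension, so $\rho_0\in\Omega$, and hence $\rho\in\Omega(\Ok_C^\flat)$. The orbit map $H\to\Omega$ is faithfully flat and of finite presentation. Its pullback to $\Ok_C^\flat$ has a section, because this ring is a henselian valuation ring with algebraically closed fraction field (use \cite[17.16.2]{EGA} to pass to a finite flat cover). Lifting this section, we find $x\in(\Ok\otimes\bA)^\times$ such that $\M_T$ and $x(T\otimes\bA)$ agree modulo $p^l\Lambda\otimes\bA$. Both contain $p^l\Lambda\otimes\bA$, so they are equal. Then $s=x^{-1}t$ stabilizes $T\otimes\bB$, so $s\in(S\otimes\bB)^\times$.
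\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In each case we exclude both alternatives of Lemma \ref{obstruction}. Note that in alternative (ii) we have $t\in(S'\otimes\bB)^\times$ and
\begin{equation}\label{AS}
D(P)=D(t)-D(t)^{1/p}.
\end{equation}

(1) Write $t=xs$ as in Lemma \ref{orbit}. Then $w_i$ is the valuation of $i(s)$, which excludes (i). In case (ii), $x$ lies in $(S'\otimes\bB)^\times\cap(\Ok\otimes\bA)^\times=(S'\otimes\bA)^\times$. So $D(t)=D(x)$ is integral, contradicting \eqref{AS}. The second sentence of (1) follows because a $\sigma$-stable $W$-lattice is spanned by its invariants.

(2) For $\gamma\in\Gamma$, the element $\chi(\gamma)=\gamma(t)/t$ is fixed by $\sigma$, so it lies in $\Ok^\times$. Lemma \ref{formula} gives $\gamma(\M_T)=\chi(\gamma)\M_T$. Reducing along $\bA\to W$, we get $M_T=\chi(\gamma)M_T$. As $T$ is canonical, $\chi(\gamma)\in S^\times$.

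Suppose that $i|_S=j|_S$. Then $i(t)/j(t)$ is separable and $\Gamma$-invariant, so it lies in $k((u))$. Thus $w_i-w_j$ is an integer, and it is divisible by $p$ by \eqref{w}.

Now assume that all $m_i<p$, so that $0\le w_i\le p$. Alternative (i) would require $\{w_i,w_j\}=\{0,p\}$. But $w_i=0$ exactly when $i$ belongs to a factor of $\cK$ of slope $0$. The idempotent cutting out these factors acts on $M_T$ as the projector onto the \'etale part, so it lies in $S$. Hence $w_i=0$ if and only if $w_j=0$, and (i) is excluded.

In case (ii), $z=D(t)^{1/p}$ is $\Gamma$-invariant and satisfies $z^p-z=D(P)$. So $z\in k((u))$, and the order of the pole of $D(P)$ is divisible by $p$. This is impossible, since that order lies between $1$ and $p-1$.
\end{proof}

\section{Classification}
We return to the notation of the introduction and apply Section 2 to $\cK=K\otimes\Q_p$. We use Honda--Tate theory freely, as well as Tate's theorem on homomorphisms, including the case $\ell=p$ \cite{WM}.

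Fix $A_0\in\cC_h$ and put $N=M(A_0)[1/p]$. We call a $W$-lattice $M$ in $N$, or in a summand of $N$ stable under $V$ and $K$, \emph{rational} if
\[
pM\subset VM\subset M\qquad\text{and}\qquad V^aM=\pi M.
\]
Objects of $\cC_h$ with a quasi-isogeny to $A_0$ correspond to the following data \cite{Waterhouse}: a rational lattice in $N$, and $\pi$-stable lattices in $V_\ell A_0$ for $\ell\ne p$, almost all equal to $T_\ell A_0$. Morphisms over $\F_q$ are the morphisms over $k$ which commute with $\pi$.

If $\Phi$ is admissible, then $R_{h,\Phi}\otimes W$ contains $\epsilon^{\pm1}$, $b$ and, by Lemma \ref{period}, $p/b$. It is $\sigma$-stable, so it contains $\pi$ and $q/\pi$. Thus $R_{h,\Phi}$ is indeed an order, and it contains $\Z[\pi,q/\pi]$.

\subsection{The equivalence of categories}
Suppose that $h$ is of commutative type. Let $U$ be a $K$-module on which $\pi$ has characteristic polynomial $h$, and let $T\subset U$ be a lattice. A CM type $\Phi$ makes $(U\otimes\R)/T$ a complex abelian variety with complex multiplication. It has potentially good reduction \cite{ST}, so it extends, uniquely and functorially, to an abelian scheme $X_T$ over $\Ok_C$. Let $Y_T$ be the special fibre. We have $X_T[p^\infty]=G_{T_p}$, where $T_\ell=T\otimes\Z_\ell$ for any prime $\ell$.

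\begin{lemma}\label{type}
If $A\in\cC_h$ has a canonical lift $\tilde A$, then $h$ is of commutative type, and $\tilde A=X_T$ for $T=H_1(\tilde A(\C),\Z)$ and some CM type $\Phi$. The lattice $T_p$ is canonical.
\end{lemma}
\begin{proof}
Let $B$ be a simple factor of $A$, and let the division algebra $\End^0(B)$ have dimension $n^2$ over its centre $Z$. It acts on a summand of $U=T\otimes\Q$ of dimension $2\dim B=n[Z:\Q]$, so $n=1$. Comparing dimensions, we get $\End^0(A)=\End_K(U)$. The Hodge decomposition is stable under this algebra, so its two parts are sums of eigenspaces of $K$. This gives $\Phi$. Finally, an element of $\Ok$ which preserves $M(A)$ lies in $\End(A)\otimes\Z_p$, and so preserves $T_p$.
\end{proof}

\begin{lemma}\label{fibres}
\begin{enumerate}[(1)]
\item For lattices $T,T'\subset U$, reduction identifies $\End_K(U)$ with $\Hom^0_K(Y_T,Y_{T'})$. If $T_p$ and $T'_p$ are $R_\Phi$-stable, then the $K$-linear homomorphisms $Y_T\to Y_{T'}$ are the elements carrying $T$ into $T'$, so they all lift.
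\item If $\Phi$ is admissible, there is a $K$-linear quasi-isogeny $Y_T\to A_{0,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Reduction is injective, and for $\ell\ne p$ the space $\Hom^0_K(Y_T,Y_{T'})\otimes\Q_\ell$ embeds in $\End_K(U)\otimes\Q_\ell$. This proves the first assertion. An element is a homomorphism if and only if it carries $T_\ell$ into $T'_\ell$ for all $\ell\ne p$, and $M_{T_p}$ into $M_{T'_p}$. Now apply Lemma \ref{formula}.

(2) The variety $Y_T$ and its $K$-linear endomorphisms are defined over some $\F_{q^n}$. Its Frobenius $\pi'$ is central in $\End_K(U)$, so it lies in $K$. At a place $v\mid p$, the slope of $V=b\sigma^{-1}$ is the mean of the numbers $m_i/e$ for $i$ above $v$. By admissibility, $\pi'$ and $\pi^n$ have the same valuation at $v$. So $\pi'/\pi^n$ has absolute value $1$ at every place, and is a root of unity. Enlarging $n$, we may assume that $\pi'=\pi^n$. Tate's theorem then gives an isogeny over $\F_{q^n}$. It can be chosen $K$-linear, since the rational Tate modules are isomorphic as $K$-modules and the isogenies are Zariski open in $\Hom^0_K$.
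\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(1)]
Suppose that $\Phi$ is admissible. The category $\cL_{h,\Phi}$ is non-empty; let $T$ be an object. By Lemma \ref{formula}, $Y_T$ has Dieudonn\'e module $\breve T_p$, with $V=b\sigma^{-1}$. Thus
\[
V\breve T_p=b\breve T_p,\qquad V^a\breve T_p=\epsilon\pi\breve T_p=\pi\breve T_p.
\]
By Lemma \ref{fibres}(2), $Y_T$ therefore descends to an object $A_T$ of $\cC_{h,\Phi}$ with Frobenius $\pi$. By Lemma \ref{fibres}(1), the functor $T\mapsto A_T$ is fully faithful and all morphisms lift. In particular $X_T$ is a canonical lift of $A_T$.

Conversely, let $A\in\cC_{h,\Phi}$ and $M=M(A)$. From $VM=bM$ and $V^aM=\pi M$ we get $\epsilon M=M$, so $\Phi$ is admissible. By Lemma \ref{fibres}(2), we may regard $T_\ell A$ as a lattice in $U\otimes\Q_\ell$, and $M$ as a lattice in $U\otimes W[1/p]$ with $V=b\sigma^{-1}$. The equality $VM=bM$ says that $M$ is $\sigma$-stable. Hence there is a lattice $T\subset U$ with $\breve T_p=M$ and $T_\ell=T_\ell A$ for $\ell\ne p$. As $\epsilon$ and the coefficients of $P$ preserve $M$, we have $T\in\cL_{h,\Phi}$, and $A\cong A_T$.

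Finally, let $X_{T'}$ be any canonical lift of $A$ of type $\Phi$. The ring $[M:M]$ is $\sigma$-stable, so $T'_p$ is $R_\Phi$-stable by Proposition \ref{key}(1). The identification $Y_{T'}=A_k=Y_T$ then lifts to an isomorphism, by Lemma \ref{fibres}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(2)]
Write $\tilde A=X_T$, $S=[T_p:T_p]$ and $M=M(A)$. If $R_\Phi\subset S$, then $M=\breve T_p$ and $A\in\cC_{h,\Phi}$, by Lemma \ref{formula}. Proposition \ref{key} gives this inclusion in each of the three situations. If $e<p$, then all $m_i<p$. If $q=p$, then $VM=\pi M$, so $[M:M]$ is $\sigma$-stable. If $M\cong\breve T_p$ over $W[\pi]$, then $[M:M]=\breve S$. The remaining implication follows from the construction and the uniqueness in (1).
\end{proof}

Over the prime field the criterion involves only the endomorphism ring.

\begin{corollary}
An abelian variety $A/\F_p$ with $h$ of commutative type has a canonical lift of type $\Phi$ if and only if $\Phi$ is admissible and $R_{h,\Phi}\subset\End(A)$.
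\end{corollary}
\begin{proof}
Let $M=M(A)$. As $VM=\pi M$, the condition $VM=bM$ says that $\epsilon=b/\pi$ is a unit of $[M:M]$. This ring is $\sigma$-stable, so it equals $(K\cap\End(A))\otimes W$.
\end{proof}

\subsection{A wildly ramified CM type}
\begin{proof}[Proof of Theorem \ref{class}(3)]
By weak approximation and Krasner's lemma, there is a CM field $K$ with
\[
K\otimes\Q_p=\Q_p\times\Q_p\times K_1\times K_2\times K_3,\qquad K_1=\Q_{p^2},\quad K_2\cong K_3\cong\Q_{p^2}(p^{1/p}),
\]
where complex conjugation exchanges the first two factors, acts non-trivially on $K_1$, and exchanges $K_2$ and $K_3$. Let $\Phi$ be a CM type containing exactly one embedding of $K_2$. Then $e=p$.

For $j=1,2,3$, choose $i_j\in I$ belonging to $K_j$ so that the pairs $(m_{i_j},m_{\sigma i_j})$ are $(p,0)$, $(0,1)$ and $(p-1,p)$. By \eqref{w},
\[
(w_{i_j})_j=\tfrac{p}{p^2-1}\,(p^2,\,1,\,p^2),\qquad (w_{\sigma i_j})_j=\tfrac{p}{p^2-1}\,(p,\,p,\,p^2+p-1).
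\]
For $J\subset\{1,2,3\}$, let $T_J$ be the order of those $x\in\Ok_K$ for which $i_j(x)$ is independent of $j\in J$.

By Lemma \ref{formula}, the $\bA$-module of $X_{T_J}[p^\infty]$ consists of the $x\in\Ok\otimes\bA$ such that $(i_j(x))_{j\in J}$ is proportional to $(i_j(t))_{j\in J}$, and likewise for the $\sigma i_j$. These two lines specialize to lines in $k^J$, supported on the indices where $w$ is smallest. The two supports are
\[
\{2\},\{1,2\}\ \text{ for }J=\{1,2\}\text{ and }J=\{1,2,3\},\qquad \{1,3\},\{1\}\ \text{ for }J=\{1,3\}.
\]
An element $x\in\Ok_K$ preserves the Dieudonn\'e module if and only if $i_j(x)$ is constant on each support. So the rings of $K$-linear endomorphisms of the special fibres for $T_{12}$, $T_{13}$ and $T_{123}$ are $T_{12}$, $T_{13}$ and $T_{12}$ respectively.

Choose $q$ so that the three special fibres, their $K$-actions and the isogenies between them are defined over $\F_q$. Let $\pi\in K$ be the Frobenius. Exactly one embedding of $K$ sends $\pi^n$ to a $p$-adic unit, so $K=\Q(\pi^n)$ for all $n\ge1$, and the class is geometrically simple. The lattices $T_{12}$ and $T_{13}$ arise from canonical lifts of type $\Phi$, and their intersection $T_{123}$ does not.
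\end{proof}

\section{Polarizations}
The description of duals and polarizations in \cite{Howe} and \cite[\S4]{OS} extends to our categories, by the same argument. For $T\in\cL_{h,\Phi}$, let $T^\vee=\Hom(T,\Z)$, with $x\in K$ acting by the transpose of its complex conjugate $\bar x$.

\begin{proposition}
Let $A\in\cC_{h,\Phi}$ correspond to $T$. Then $A^\vee$ lies in $\cC_{h,\Phi}$ and corresponds to $T^\vee$. The polarizations of $A$ correspond to the Riemann forms $\psi:T\times T\to\Z$, for the complex structure given by $\Phi$, such that $\psi(\pi x,y)=\psi(x,\bar\pi y)$. Principal polarizations correspond to perfect forms.
\end{proposition}
\begin{proof}
We have $\bar P=Q$ and $\epsilon\bar\epsilon\in W^\times$. By Lemma \ref{period}(1), $R_{h,\Phi}$ is therefore stable under complex conjugation, so $T^\vee\in\cL_{h,\Phi}$. The dual of $X_T$ is $X_{T^\vee}$. On its special fibre $A_k^\vee$, the element $\pi$ acts as the dual of $q/\pi$, which is the Frobenius of $A^\vee$. Thus $A^\vee=A_{T^\vee}$.

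By Theorem \ref{class}(1), homomorphisms $A\to A^\vee$ correspond to $K$-linear homomorphisms $X_T\to X_T^\vee$. Symmetry, degree and ampleness can each be tested on either fibre of an abelian scheme over $\Ok_C$. The result follows from the theory over $\C$.
\end{proof}

\section{Liftable isogeny classes}
We now prove Theorem \ref{cover}. That (2) implies (1) is part of Theorem \ref{class}. Let $\Sigma$ be the set of places $v\mid p$ of $K$ with slope strictly between $0$ and $1$. Let $e_v$ and $f_v$ be the ramification index and residue degree of $v$, and put $n_v=\gcd(a,f_v)$. As $h$ is of commutative type, $N=\bigoplus_{v\mid p}N_v^{r_v}$, where $N_v$ is $V$-stable and free of rank one over $\breve K_v$.

\subsection{Local obstructions}
In \S\S5.1--5.3 we assume that every object of $\cC_h$ has a canonical lift and that $\Sigma\neq\emptyset$, and we deduce (3).

Let $\Sigma'\subset\Sigma$ be non-empty and stable under complex conjugation. We use the notation of Section 2 for $\cK=\prod_{v\in\Sigma'}K_v$, and write $I_v\subset I$ for the indices belonging to $v$. Let $M$ be a rational lattice in $\bigoplus_{v\in\Sigma'}N_v^{s_v}$, where $1\le s_v\le r_v$. It is a direct summand of some $M(A)$, and the projector lies in $\End(A)\otimes\Z_p$. Hence $M\cong M_T$, where $T$ is canonical for the restriction to $\cK$ of some CM type $\Phi$, which depends on $M$. By Proposition \ref{key} and Lemma \ref{formula}, the following holds for any choice of $\varpi$.
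\begin{quote}
$(*)$ If $[M:M]$ is $\sigma$-stable, or if all $m_i<p$, then $VM=bM$, and $[M:M]$ is a $\sigma$-stable ring containing $R_\Phi$.
\end{quote}

The space $\bigoplus_{v\in\Sigma'}N_v$ contains $\Ok$-stable rational lattices. A generator defined over $W(\F_q)$ identifies such a lattice with $\breve\Ok$, in such a way that
\[
V=\beta\sigma^{-1},\qquad \beta\in\Ok\otimes W(\F_q),\qquad \pi=\beta\,\sigma^{-1}(\beta)\cdots\sigma^{1-a}(\beta).
\]
The condition $V^aM=\pi M$ then reads $\sigma^aM=M$. The valuations $d_i$ of the components of $\beta$ form the \emph{Lie type} of the lattice (compare \cite{Yu,CCO}).

Multiplying the generator by $c\in(\cK\otimes W(\F_q))^\times$ multiplies $\beta$ by $\sigma^{-1}(c)/c$. So the Lie types which occur are all the $\sigma^a$-invariant functions $d:I\to[0,1]$ which, on each $I_v$, take values in $e_v^{-1}\Z$ and have the slope of $v$ as their mean. By $(*)$ and the equality $\bar P=Q$, each of them satisfies
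\begin{equation}\label{selfdual}
d_i+d_{\bar\imath}=1.
\end{equation}

\begin{lemma}\label{nv}
For $v\in\Sigma$ we have $n_v\le2$. If $n_v=2$, then $v=\bar v$.
\end{lemma}
\begin{proof}
The set $I_v/\langle\sigma^a\rangle$ has $n_v$ elements. Suppose that $n_v\ge2$, and fix a Lie type $d$. There are distinct classes $x,y$ with $d_x>0$ and $d_y<1$. For any such pair, moving $1/e_v$ from $d_x$ to $d_y$ gives another Lie type. Both satisfy \eqref{selfdual}, so $y=\bar x$, and $v=\bar v$. A third class $x'$ would have $d_{x'}<1$ or $d_{x'}>0$. This would give $x'=\bar x=y$ or $x'=\bar y=x$, which is absurd.
\end{proof}

\begin{lemma}\label{square}
Fix a generator as above. Let $S\subset\Ok$ be a local order with maximal ideal $\fm$ and residue field $\F_p$, such that $\beta$ and $p/\beta$ lie in $\breve\fm$. Then all $d_i=1/2$, and for some CM type
\[
P(0)\in\beta\breve S^\times,\qquad P(0)+Q(0)\in\breve\fm^2,\qquad \deg P=e/2.
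\]
\end{lemma}
\begin{proof}
The lattice $\breve S$ is rational and is its own multiplier ring. By $(*)$, $P(0)\breve S=\beta\breve S$ and $R_\Phi\subset S$. By Lemma \ref{period}(1), $d_i=m_i/e$ is constant, and so equals $1/2$ by \eqref{selfdual}. Thus $P$ and $Q$ are monic of degree $e/2$ over $\breve S$, with their other coefficients in $\breve\fm$. The coefficient of $u^{e/2}$ in $PQ=E$ is congruent to $P(0)+Q(0)$ modulo $\breve\fm^2$. It is also a multiple of $p=\beta\cdot(p/\beta)\in\breve\fm^2$.
\end{proof}

This settles the case $q=p$. Take $\Sigma'=\Sigma$, so that $\beta=\pi$, and take $S=\Z_p[\pi,p/\pi]\subset\cK$, with $\fm=(\pi,p/\pi)$. By Lemma \ref{square}, $p/\pi\in\pi\breve S+\breve\fm^2$. Nakayama's lemma gives $S/\pi S=\F_p$. As $\pi$ has valuation $1/2$ on every factor, the length of $S/\pi S$ is $[\cK:\Q_p]/2$. So $[\cK:\Q_p]=2$, which is case (b).

\subsection{Non-prime fields}
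From now until the end of \S5.3, let $a\ge2$.

\begin{lemma}\label{pure}
Suppose that a Lie type $d$ for $\Sigma'$ has $0<d_i<1$ for all $i$. Then $d$ is constant equal to $1/2$, the set $\Sigma'$ is a single place $v$, and $f_v\mid a$. If $f_v=1$, then $e_v=2$ or $(p,e_v)=(2,4)$.
\end{lemma}
\begin{proof}
Lemma \ref{square} for $\Z_p+\fr$ gives $d=1/2$. Let $\fa\subset\Ok$ be the ideal with $\fa^2=p\Ok$, and apply the lemma to $S=\Z_p+\fa$. Multiplying $P(0)+Q(0)\in p\breve\Ok$ by $P(0)/p$ gives $P(0)^2/p\in-E(0)/p+\breve\fa$. Therefore
\begin{equation}\label{betasq}
\beta^2/p\in\breve S^\times.
\end{equation}
This holds for every generator, so $\sigma^{-1}(c^2)/c^2\in\breve S^\times$ for every unit $c$ of $\Ok\otimes W(\F_q)$. Put $B=\Ok/\fa$. It follows that the square of any unit $c\in B\otimes_{\F_p}\F_q$ spans a $\sigma$-stable line. In other words, $c^2$ is a pure tensor.

Let $x$ generate $\F_q^\times$. As $a\ge2$, we have $x^2\notin\F_p$. If $B$ had an idempotent $\iota\ne0,1$, the square of $\iota\otimes x+(1-\iota)\otimes1$ would not be pure. So $\Sigma'=\{v\}$. Next take $c=1+\theta\otimes x$ with $\theta\in B$, so that
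\[
c^2=1\otimes1+2\theta\otimes x+\theta^2\otimes x^2.
\]
Suppose that $f_v\nmid a$, and let $\theta$ generate the multiplicative group of the coefficient field $\F_{p^{f_v}}\subset B$. Then $c$ is a unit, and $\theta^2\notin\F_p$. One of $f_v$ and $a$ is at least $3$, so one of the triples $1,\theta,\theta^2$ and $1,x,x^2$ is linearly independent over $\F_p$. In either case $c^2$ is not pure. Hence $f_v\mid a$.

If $f_v=1$, then $B=\F_p[\theta]/(\theta^{e_v/2})$, where $\theta$ is the image of a uniformizer. Purity forces $2\theta=\theta^2=0$, which gives the last assertion.
\end{proof}

\subsubsection*{Places with $n_v=1$}
On the set of these places, the Lie type is given by the slopes. By Lemma \ref{pure} there is at most one such place. It is totally ramified, and either $e_v=2$ or $(p,e_v)=(2,4)$.

\subsubsection*{Places with $n_v=2$}
Here $a$ is even, the slope is $1/2$, and the Lie types alternate between two values with sum $1$. If $e_v\ge3$, the type with values $1/e_v$ and $1-1/e_v$ contradicts Lemma \ref{pure}. If $e_v=2$, that lemma applied to $d=1/2$ gives $f_v=2$.

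Let $\Sigma'$ be either a single such place with $e_v=2$, or the set of all such places with $e_v=1$. We claim that every CM type has all $m_i\le1$. This is clear in the second case, where $e=1$. In the first case, \eqref{selfdual} shows that complex conjugation exchanges the two factors of $\breve K_v$, so they are isomorphic quadratic extensions of $W[1/p]$. Either $\Phi$ consists of the two embeddings of one factor, and $e=1$, or it contains one embedding of each, and $e=2$, $m_i=1$.

Take the Lie type with values $1$ and $0$, and write $\breve\Ok=\breve\Ok_1\times\breve\Ok_0$ accordingly. The factors are exchanged by $\sigma$, and $V\breve\Ok=pV^{-1}\breve\Ok=p\breve\Ok_1\times\breve\Ok_0$. So the ring $(W+p\breve\Ok_1)\times\breve\Ok_0$ is a rational lattice. By $(*)$ it is $\sigma$-stable, which forces $\breve\Ok_1=W$. Hence there is at most one place with $n_v=2$, and it has $K_v=\Q_{p^2}$.

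\subsubsection*{There is only one place}
Suppose that $\Sigma=\{v,v'\}$ with $n_v=2$ and $n_{v'}=1$, and take $\Sigma'=\Sigma$. Let $i\in I_v$ have $d_i=1$, and let $I_{v'}=\{j\}$. The ring $M=\{x\in\breve\Ok:i(x)=j(x)\}$ contains $V\breve\Ok=pV^{-1}\breve\Ok$ and is $\sigma^a$-stable, so it is a rational lattice. On $M\cap\Ok$ the maps $i$ and $\sigma i$ agree. By \eqref{w}, $|w_i-w_{\sigma i}|=ep/(p+1)$. So Proposition \ref{key}(2) shows that $p+1$ divides $e$.

But $e$ divides the degree of the Galois closure of $K_{v'}$. This degree is $2$ if $e_{v'}=2$. If $(p,e_{v'})=(2,4)$ it divides $8$, because complex conjugation fixes a quadratic subfield. In both cases we have a contradiction. Thus $\Sigma=\{v\}$.

\subsubsection*{The multiplicity is one}
Suppose that $r_v\ge2$. If $K_v=\Q_{p^2}$, let $M\subset N_v^2$ be the sum of two lattices with different Lie types. If $K_v$ is totally ramified with uniformizer $z$, let $M=W\cdot(1,[x])+z\breve\Ok^2$ with $x\in\F_q\smallsetminus\F_p$. In both cases $M$ is rational and $\Ok$-stable, and $VM$ is not a multiple of $M$ by an element of $\breve K_v$. This contradicts $(*)$.

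Hence $r_v=1$. If $[K_v:\Q_p]=2$, we are in case (a). One possibility remains.

\subsection{The quartic case}\label{quartic}
Let $p=2$ and let $K_v$ be totally ramified of degree $4$, with uniformizer $z$. Put $S=\Z_2+z^2\Ok$. For $\xi\in\breve K_v$ of valuation $1/2$, define $y(\xi)\in k$ by
\[
\xi\in z^2\,(1+[y(\xi)]z)\,\breve S^\times.
\]
This does not depend on the choice of $z$ in $K_v$. In particular $y(\bar\xi)=y(\xi)$.

The four CM types of $K_v$ form two pairs $\{\Phi,\bar\Phi\}$. Choose one $\varpi$ for each pair, and choose them conjugate if the pairs are Galois conjugate over $W[1/2]$. Each pair has an invariant $y(P(0))=y(Q(0))$, and conjugate pairs have the same invariant. By Lemma \ref{square}, $y(\beta)$ is one of these invariants, whatever the generator.

Multiplying the generator by $1+[x]z$, with $x\in\F_q$, adds $x^{1/2}+x$ to $y(\beta)\in\F_q$. So $y(\beta)$ takes $q/2$ values. It follows that $q=4$, that the two pairs are not conjugate, and that their invariants form a coset of $\F_2$ in $\F_4$.

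Suppose that this coset is $\F_2$, and choose a generator with $y(\beta)=0$. By \eqref{betasq}, Lemma \ref{square} applies to $S'=\Z_2+z^2S$, with $\fm=z^2S$. The CM type it provides lies in the pair with invariant $0$. From $P(0)+Q(0)\in z^4\breve S$ we get $Q(0)/P(0)\in-1+\breve\fm$. Hence
\[
\beta\breve S'^\times=P(0)\breve S'^\times=Q(0)\breve S'^\times,
\]
so this coset is the same for all generators with $y(\beta)=0$. Now multiply the generator by $1+[x]z^3$, with $x\in\F_4\smallsetminus\F_2$. This multiplies $\beta$ by an element congruent to $1+z^3$ modulo $z^4$, which does not lie in $\breve S'$. This is a contradiction.

So the two invariants are the elements of $\F_4\smallsetminus\F_2$. By \eqref{betasq},
\[
\pi/2=\beta\sigma^{-1}(\beta)/2\in(\sigma^{-1}(\beta)/\beta)\,\breve S^\times=(1+z)\breve S^\times.
\]
We may therefore take $z=\pi/2-1$. The minimal polynomial of $\pi/2$ is reciprocal, and that of $z$ is Eisenstein. It follows that $h_{ll}$ has the shape in (c), for some $\alpha,\eta\in\Z_2$. The minimal polynomial of $z$ is then
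\[
\mu(X)=X^4+(4+2\alpha)X^3+(6+6\alpha+4\eta)X^2+(4+8\alpha+8\eta)X+(2+4\alpha+4\eta).
\]
Thus $z^4/2\equiv1\bmod z^2$, and Taylor expansion gives
\begin{equation}\label{residual}
z^{-8}\mu(z+Yz^2)\equiv Y^4+(1+\alpha)Y^2+\alpha Y\pmod z.
\end{equation}

It remains to show that $\alpha$ is odd. Each pair is Galois stable, so $e=2$ and $P=u-\xi$ for a root $\xi\in\breve K_v$ of $E$. Let $s$ be the non-trivial automorphism of $\breve K_v$ over $W[1/2](\xi)$. Since the residue characteristic is $2$, we have $s(z)=z+Yz^2$ with $Y\in\breve\Ok$. The quotient $zs(z)/\xi$ is a unit of $W[\xi]\subset\breve S$. So the residue of $Y$ is $y(zs(z))=y(P(0))\notin\F_2$. It is a root of \eqref{residual}. If $\alpha$ were even, the only roots would be $0$ and $1$. So $\alpha$ is odd, and (1) implies (3).

\subsection{The listed classes lift}\label{suff}
Assume (3), and let $A\in\cC_h$. We consider only CM types which contain all embeddings of slope $1$ and none of slope $0$. On the \'etale and multiplicative parts of $M(A)$ we then have $P=1$ and $P=E$ respectively, so the conditions defining $\cC_{h,\Phi}$ hold there. It remains to check them, for a suitable $\Phi$, on the local-local part $M$. We may assume that $M\ne0$. Then $\Sigma=\{v\}$, and we write $\Ok$ for the maximal order of $K_v$.

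\subsubsection*{Case (a)}
The field $K_v$ is quadratic and $M/VM$ has length one. So the Dieudonn\'e lattices in $N_v$ are the $V^nM$, and all are $\Ok$-stable. The only condition is that $M$ have Lie type $(m_i/e)_i$. This holds for both CM types if $K_v$ is ramified, and for exactly one if $K_v$ is unramified.

In both cases the reflex ring for $K_v$ is $\Ok$. So $R_{h,\Phi}$ is the smallest order containing $\Z[\pi,q/\pi]$ which is maximal at $v$, and we recover the two cases of \cite[Theorem 1.1]{OS}.

\subsubsection*{Case (b)}
Here $\pi$ is a uniformizer of the ramified quadratic field $K_v$. So $M$ is stable under $\Ok=\Z_p[\pi]$, and $VM=\pi M=bM$ for either CM type.

\subsubsection*{Case (c)}
The polynomial $\mu$ is Eisenstein, so $K_v$ is a totally ramified quartic field with uniformizer $z=\pi/2-1$. We keep the notation $S$ and $y$ of \S\ref{quartic}. By \eqref{residual} and Hensel's lemma, $\breve K_v$ is Galois over $W[1/2]$. Its automorphisms $s_\omega$ are indexed by $\omega\in\F_4$, with $s_\omega(z)\equiv z+[\omega]z^2\bmod z^3$ and $s_\omega s_{\omega'}=s_{\omega+\omega'}$. Complex conjugation preserves $K_v$, so it is $s_1$.

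For $\omega\notin\F_2$ and any embedding $\phi$, the set $\{\phi,\phi s_\omega\}$ is therefore a CM type. Taking $\varpi=\phi(zs_\omega(z))$, we get
\begin{equation}\label{twotypes}
P=u-zs_\omega(z)\in\breve S[u],\qquad y(P(0))=\omega.
\end{equation}

Put $F=2V^{-1}$ and $M_1=FM+VM$. We recall why $FM_1=VM_1$. This is clear if $FM=VM$. Otherwise $M_1$ has colength $1$ in $M$, and $FM\cap VM$ has colength $2$ in $M_1$. The operators $V$ on $M/FM$ and $F$ on $M/VM$ are nilpotent on planes, so they have square zero. Hence $FM_1$ and $VM_1$ lie in $FM\cap VM$, and they equal it by comparing colengths.

It follows that $\pi M_1=V^2M_1=2M_1$. So $M_1$ is stable under $\Ok=\Z_2[z]$, and $M_1\subset M\subset V^{-1}M_1=z^{-2}M_1$. If $M$ is $\Ok$-stable, then $VM=z^2M$, and any of the types \eqref{twotypes} will do. Otherwise $M=\breve S$ for a suitable generator of $z^{-2}M_1$ defined over $W(\F_4)$. We have
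\[
\beta\sigma^{-1}(\beta)=\pi=2(1+z)\in z^4(1+z)\breve S^\times,
\]
so $y(\beta)+y(\beta)^{1/2}=1$. Thus $y(\beta)\in\F_4\smallsetminus\F_2$. For the type \eqref{twotypes} with $\omega=y(\beta)$, the coefficients of $P$ preserve $M$ and $VM=P(0)M$. This completes the proof of Theorem \ref{cover}. \qed

\medskip
Finally, we check the example of the introduction. We have $x^6+x^5+16x+64=x^3H(x+4/x)$, where $H(Y)=Y^3+Y^2-12Y-8$ is irreducible and has three roots in $(-4,4)$. Over $\Z_2$ it factors as $(Y+c)(Y^2+4\alpha Y+8\delta)$, with $c,\alpha,\delta$ units. So $h_{ll}$ is as in (c). All local invariants in Honda--Tate theory are integers, so $h$ defines an isogeny class of simple threefolds over $\F_4$ of commutative type.

\end{document}
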